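\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Large deviations for random matrix products:\\
reducible walks and the Jordan projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sert proved a large deviation principle (LDP) for the Cartan projection of Zariski dense
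random walks, and conjectured one for the Jordan projection. Our first result removes every
algebraic hypothesis in the case of the norm. If the step law on $\GL(d,\R)$ has all
exponential moments, then $\frac1n\log\|X_n\cdots X_1\|$ satisfies an LDP, and we compute its
rate function, which need not be convex. For the whole Cartan projection, a reductive Zariski
closure is enough, and this assumption cannot be dropped. Our second result disproves the
conjecture. On $\SL(2,\R)^2$, and on $\SL(d,\R)$ for every $d\ge4$, there is a finitely
supported Zariski dense walk whose spectral radius satisfies no LDP at all.
\end{abstract}

\section{Large deviation principle without Zariski density}

\subsection{Introduction}

Throughout, $G$ is a connected reductive linear real algebraic group, such as $\SL(d,\R)$ or
$\GL(d,\R)$, and $\kappa:G\to\mathfrak a^+$ is the Cartan projection attached to a decomposition
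$G=K\exp(\mathfrak a^+)K$. On $\GL(d,\R)$ it lists the logarithms of the singular values in
decreasing order. There we use the sup norm on $\mathfrak a$, so that
$\|\kappa(g)\|=\log\max(\|g\|,\|g^{-1}\|)$. Given a probability measure $\mu$ on $G$, let
$X_1,X_2,\dots$ be independent with law $\mu$, and put $Y_n=X_n\cdots X_1$. We write $S$ for the
support of $\mu$, $\Gamma$ for the semigroup generated by $S$, and $H$ for the Zariski closure
of $\Gamma$, which is a group. The measure has \emph{a finite exponential moment} if
$\int e^{t\|\kappa(g)\|}\mu(dg)<\infty$ for some $t>0$. It has \emph{all exponential moments}
if this holds for every $t>0$.

The law of large numbers of Furstenberg--Kesten \cite{FKe} needs no assumption on $\Gamma$.
With a finite first moment, $\frac1n\kappa(Y_n)$ converges almost surely to the Lyapunov vector
$\vec\lambda_\mu$, and $\frac1n\log\|Y_n\|$ to the top exponent $\lambda_1$. The central limit
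theorem and the exponential decay of deviations were obtained by Le Page \cite{LePage} under
irreducibility and proximality assumptions; see \cite{BQ} for their later development. We are
concerned with the exact rate of this decay.

\begin{definition}
Random variables $Z_n$ in a finite dimensional real vector space satisfy an LDP with rate
function $I$ if $I$ is lower semicontinuous with values in $[0,\infty]$ and
\[
\liminf_n\tfrac1n\log\PP(Z_n\in U)\ge-\inf_U I,\qquad
\limsup_n\tfrac1n\log\PP(Z_n\in R)\le-\inf_R I
\]
for all open sets $U$ and closed sets $R$. We call $I$ proper if its sublevel sets are compact.
\end{definition}

In particular, no LDP can hold if there are a compact set $R$ and an open set $U\supset R$ with
\begin{equation}\label{eq:noLDP}
\liminf_n\tfrac1n\log\PP(Z_n\in U)<\limsup_n\tfrac1n\log\PP(Z_n\in R).
\end{equation}
The following result was announced in \cite{Sert1} for semisimple $G$ and proved in \cite{Sert2}.

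\begin{theorem}[Sert]\label{thm:sert}
If $\mu$ has a finite exponential moment and $H=G$, then $\frac1n\kappa(Y_n)$ satisfies an LDP.
The rate function is proper and convex, and vanishes only at $\vec\lambda_\mu$.
\end{theorem}

Completely reducible walks are also considered in \cite{Sert2}, for the norm. Corso \cite{Corso}
treats the norm for irreducible, countably supported laws on matrices that need not be
invertible. Without irreducibility, Barrientos--Malicet \cite{BM} assume that the top exponent
is simple. They obtain deviation bounds for the norm, and a rate function near $\lambda_1$ for
the growth of a vector. Even the convergence of the sets $\frac1n\kappa(S^n)$ is left open in
the non-reductive case by Breuillard--Sert \cite[\S1]{BS}.

\subsection{Statement of the main results}

Let $\mu$ be a probability measure on $\GL(d,\R)$ with all exponential moments, and let $\cA$
be the linear span of $\Gamma$. By the Cayley--Hamilton theorem, this algebra contains $1$ and
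$\Gamma^{-1}$. Wedderburn's principal theorem \cite[Ch.~11]{Pierce} gives
\[
\cA=\cA_1\oplus\dots\oplus\cA_q\oplus\cR .
\]
Here the radical $\cR$ is a two-sided ideal with $\cR^d=0$, and the $\cA_i$ are simple algebras
with $\cA_i\cA_j=0$ for $i\ne j$. Let $e_i$ be the unit of $\cA_i$. The projection
$\sigma_i:\cA\to\cA_i$ is an algebra homomorphism. Up to multiplicity, the $\sigma_i$ are the
irreducible diagonal blocks in a block triangular form of $\Gamma$. We call a non-empty set
$\cC\subset\{1,\dots,q\}$ a \emph{chain} if it has an enumeration $i_1,\dots,i_k$ with
\begin{equation}\label{eq:chain}
e_{i_1}\cA\, e_{i_2}\cA\cdots\cA\, e_{i_k}\ne0 .
\end{equation}
For $t\in\R$, the limits
\[
\Lambda(t)=\lim_n\tfrac1n\log\EE\|Y_n\|^t,\qquad
\Lambda_i(t)=\lim_n\tfrac1n\log\EE\|\sigma_i(Y_n)\|^t
\]
exist by submultiplicativity of the norm, and they are finite. Put
\[
I^-(x)=\sup_{t\le0}\big(tx-\Lambda(t)\big),\qquad
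I^+(x)=\min_{\cC\text{ chain}}\ \sup_{t\ge0}\Big(tx-\max_{i\in\cC}\Lambda_i(t)\Big).
\]

\begin{theorem}\label{thm:norm}
For every probability measure on $\GL(d,\R)$ with all exponential moments, the sequence
$\frac1n\log\|Y_n\|$ satisfies an LDP. The rate function equals $I^-$ on $(-\infty,\lambda_1]$
and $I^+$ on $[\lambda_1,\infty)$. It is proper and vanishes only at $\lambda_1$.
\end{theorem}

For the whole Cartan projection we have the following statement. Recall that a subgroup of
$\GL(d,\R)$ has reductive Zariski closure exactly when it acts completely reducibly.

\begin{theorem}\label{thm:red}
Let $\mu$ be a probability measure on $G$ with a finite exponential moment. Suppose that $H$ is
reductive, possibly disconnected. Then $\frac1n\kappa(Y_n)$ satisfies an LDP with a proper rate
function vanishing only at $\vec\lambda_\mu$. The rate function is convex if $H=G$.
\end{theorem}

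The two theorems cannot be merged into one with the weaker hypotheses of each.

\begin{theorem}\label{thm:sharp}
1. On $\SL(2,\R)^2$, and on $\GL(4,\R)$, there is a measure with four atoms for which
$\frac1n\kappa(Y_n)$ satisfies no LDP and $\frac1n\kappa(S^n)$ has no Hausdorff limit.\\[3pt]
2. For every $t>0$ there is a measure on $\SL(2,\R)$ with $\int\|g\|^t\mu(dg)<\infty$ for which
$\frac1n\log\|Y_n\|$ satisfies no LDP.
\end{theorem}

\begin{remark}
1. Theorem \ref{thm:red} contains Theorem \ref{thm:sert}. For connected $H$ it can be deduced
from \cite{Sert2}, so its new content is the disconnected case. We prove it directly, and then
use it for Theorem \ref{thm:norm}.\\[3pt]
2. Applied to exterior powers, Theorem \ref{thm:norm} gives an LDP for the product of the $k$
largest singular values, for each $k$ separately. By Theorem \ref{thm:sharp}, these products
need not satisfy a joint LDP. The same example answers negatively the convergence question from
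\cite{BS} mentioned above.\\[3pt]
3. Let $X_1=\diag(e^{\zeta},e^{\zeta'})$, where $\zeta,\zeta'$ are independent Gaussians with
means $0,-1$ and variances $1,4$. The chains are the singletons, and the rate function on
$[0,\infty)$ is $\min\big(x^2/2,(x+1)^2/8\big)$, which is not convex. So convexity must be
omitted from the statement on completely reducible walks in the introduction of the arXiv
version of \cite{Sert2}. If the upper right entry of $X_1$ is changed to $1$, then $\{1,2\}$
becomes a chain and this function is replaced by its convex envelope. Unlike the Lyapunov
exponents, the rate function is therefore not determined by the diagonal blocks.
\end{remark}

\subsection{The idea of the proof}

As in \cite{Sert2} and \cite{Corso}, we rely on the subadditivity argument of Ruelle and
Lanford, and glue pieces of trajectories by inserting a few extra steps. That a generic
insertion makes norms almost multiplicative is due, in various forms, to Quint \cite{Quint},
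Feng \cite{Feng} and Bochi--Morris \cite{BoM}. It suffices for Theorem \ref{thm:red}.

A reducible walk can also become large by using several diagonal blocks in succession. A similar
mechanism produces non-convex rate functions for reducible Markov chains; see \cite{Daures} and
the references there. For matrices, the off-diagonal entries may cancel the expected gain.
Lemma \ref{lem:chain} prevents this by working in the deepest possible powers of the radical,
and it yields the upper tail. The lower tail comes from Cram\'er's theorem. Since convexity is
not available, we pass from tails to the LDP by sliding a window along a trajectory of length
$2n$.

Below, $c$ and $C$ denote positive constants, and $\bar\mu_l=\frac1l\sum_{m=1}^l\mu^{*m}$. An
open subset of $H$ that meets $\Gamma$ has positive $\bar\mu_l$-measure for all large $l$. By
\emph{padding} we mean requiring $m$ further steps to lie in a fixed compact set of
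$\mu$-measure at least $\frac12$. This costs a factor at most $2^m$ in probability and changes
logarithms of norms by $O(m)$. The following well-known lemma locates the zeros of our rate
functions.

\begin{lemma}\label{lem:zero}
If a measure on $\GL(d,\R)$ has a finite exponential moment, then
$\PP(|\frac1n\log\|Y_n\|-\lambda_1|>\eps)$ decays exponentially for every $\eps>0$.
\end{lemma}

\begin{proof}
Some irreducible subquotient $W$ of $\R^d$ has top exponent $\lambda_1$. By irreducibility,
$\frac1m\EE\log\|Y_mw\|\to\lambda_1$ uniformly over unit vectors $w\in W$ (for both facts see
\cite{FKi} and \cite[Ch.~4]{BQ}). Fix $m$ such that these averages and
$\frac1m\EE\log\|Y_m\|$ are within $\eps/4$ of $\lambda_1$. The logarithms are bounded in
absolute value by $\|\kappa(Y_m)\|$. A Taylor expansion thus gives a small $t>0$ with
\[
\EE\|Y_m\|^t\le e^{tm(\lambda_1+\eps/2)},\qquad
\EE\|Y_mw\|^{-t}\le e^{-tm(\lambda_1-\eps/2)}
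\]
for all unit $w\in W$. Iterate these bounds over blocks of $m$ steps, and conclude with
Markov's inequality and $\|Y_nw\|\le\|Y_n\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

There are a basis $(\chi_k)$ of $\mathfrak a^*$ and irreducible rational representations
$(V_k,\rho_k)$ of $G$, with Euclidean norms, such that $\log\|\rho_k(g)\|=\chi_k(\kappa(g))$ for
all $g$ \cite[\S2]{Sert2}. For $\GL(d,\R)$ these are the exterior powers. Let $H^0$ be the
Zariski identity component of $H$. It is Zariski irreducible, open and of finite index in $H$.
Hence $\Gamma$ meets all its cosets, and $\Gamma\cap H^0$ is Zariski dense in it.

As $H^0$ is reductive, each $V_k$ is a direct sum of $H^0$-irreducible subspaces. Let
$W_1,\dots,W_r$ be all these summands. For $W_j\subset V_k$ and $g\in G$, let $N_j(g)$ be the
logarithm of the norm of $\rho_k(g)|_{W_j}:W_j\to V_k$, and put $N=(N_1,\dots,N_r)$. Define
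$\Psi:\R^r\to\mathfrak a$ by $\chi_k(\Psi(x))=\max\{x_j\mid W_j\subset V_k\}$. For all
$f,g\in G$,
\begin{equation}\label{eq:N}
\|N(fg)-N(g)\|\le C\|\kappa(f)\|,\qquad \|\kappa(g)-\Psi(N(g))\|\le C .
\end{equation}

\begin{lemma}\label{lem:glue}
There are $l,c,C$ such that for all $g,h\in H^0$,
\[
\bar\mu_l\{f\in H^0\mid\|N(gfh)-N(g)-N(h)\|\le C\}\ge c .
\]
\end{lemma}

\begin{proof}
Consider tuples $(A_j,B_j)_{j\le r}$, where $A_j,B_j$ are endomorphisms of $W_j$ of norm one.
By irreducibility of $W_j$, the set $\{f\in H^0\mid A_jf|_{W_j}B_j=0\}$ is a proper Zariski
closed subset of $H^0$. So some $f_0\in\Gamma\cap H^0$ lies in none of these $r$ sets. The norms
$\|A_jf|_{W_j}B_j\|$ stay bounded away from $0$ and $\infty$ when the tuple varies in a small
neighbourhood and $f$ varies in a small neighbourhood of $f_0$ in $H^0$. Cover the compact set
of tuples by finitely many such neighbourhoods, and apply this to the normalized restrictions of
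$g$ and $h$.
\end{proof}

Put $p_n(x,a)=\PP(Y_n\in H^0,\ \|N(Y_n)-x\|<a)$. Each coset of $H^0$ contains a bounded set of
positive $\bar\mu_l$-measure if $l$ is large. Multiply $Y_n$ on the left by an independent
element of law $\bar\mu_l$, and use \eqref{eq:N}. After adjusting the constants, we find for all
$n,x,a$ some $n'\in(n,n+l]$ with
\begin{equation}\label{eq:enter}
p_{n'}(x,a+C)\ge c\,\PP(\|N(Y_n)-x\|<a).
\end{equation}
Likewise, Lemma \ref{lem:glue} gives for all $n,m,x,y,a,b$ some $n'\in(n+m,n+m+l]$ with
\begin{equation}\label{eq:glue}
p_{n'}(x+y,a+b+C)\ge c\,p_n(x,a)\,p_m(y,b).
\end{equation}
We may assume $c\le1$. Let
\[
J_{ls}(x)=-\lim_{\eps\to0}\limsup_n\tfrac1n\log\PP(\|N(Y_n)-nx\|<\eps n),
\]
and define $J_{li}(x)\ge J_{ls}(x)$ in the same way with $\liminf$.

We claim that $J_{li}=J_{ls}$. Suppose $J_{ls}(x)<\infty$ and let $\eps>0$. By \eqref{eq:enter},
there are arbitrarily large $m$ with $p_m(mx,\eps m)\ge e^{-m(J_{ls}(x)+\eps)}$. Fix one with
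$C+l\|x\|<\eps m$. Iterating \eqref{eq:glue} gives times $n_1=m$ and
$n_{k+1}\in(n_k+m,n_k+m+l]$ such that
\[
p_{n_k}\big(kmx,\,k(\eps m+C)\big)\ge\big(c\,e^{-m(J_{ls}(x)+\eps)}\big)^k .
\]
If $n_k\le n<n_{k+1}$, then $km\le n\le(k+1)(m+l)$. Pad from time $n_k$ to time $n$. On the
resulting event,
\[
\|N(Y_n)-nx\|\le k(\eps m+C+l\|x\|)+O_m(1)<3\eps n
\]
for large $n$. Hence
\[
\liminf_n\tfrac1n\log\PP(\|N(Y_n)-nx\|<3\eps n)\ge-J_{ls}(x)-\eps+\tfrac1m\log c .
\]
Letting $m\to\infty$ and then $\eps\to0$ proves the claim. Call the common value $J$.

Since $\|N(Y_n)\|\le C\sum_{i\le n}\|\kappa(X_i)\|$, the moment assumption makes
$\frac1nN(Y_n)$ exponentially tight. Exponential tightness and the equality $J_{li}=J_{ls}$
imply the LDP with proper rate function $J$ \cite[Theorem 4.1.11, Lemma 1.2.18]{DZ}. An LDP with
proper rate function passes to continuous images, and it is unaffected by uniformly vanishing
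errors \cite[Theorems 4.2.1, 4.2.13]{DZ}. As $\Psi$ is continuous and positively homogeneous,
\eqref{eq:N} shows that $\frac1n\kappa(Y_n)$ satisfies the LDP with the proper rate function
$I(y)=\inf\{J(x)\mid\Psi(x)=y\}$. By Lemma \ref{lem:zero} for the representations $\rho_k$, the
only zero of $I$ is $\vec\lambda_\mu$.

Finally, apply \eqref{eq:enter} to $nx$ and to $ny$, and then \eqref{eq:glue} once. This gives
$J_{ls}(\frac{x+y}2)\le\frac12(J_{li}(x)+J_{li}(y))$. Being lower semicontinuous, $J$ is
therefore convex. If $H=G$, then $\Psi$ is a linear isomorphism and $I$ is convex too. \qed

\subsection{Proof of Theorem \ref{thm:norm}}

Write $\xi_n=\frac1n\log\|Y_n\|$. We first show that, for both signs and all $x\in\R$, $\eps>0$,
\begin{align}
\limsup_n\tfrac1n\log\PP\big(\pm(\xi_n-x)\ge0\big)&\le-I^\pm(x),\label{eq:up}\\
\liminf_n\tfrac1n\log\PP\big(\pm(\xi_n-x)\ge-\eps\big)&\ge-I^\pm(x).\label{eq:low}
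\end{align}
A star denotes the Legendre transform. If $\Phi:\R\to[0,\infty]$ is convex, then $\Phi^{**}$ is
its lower semicontinuous envelope. Hence $\Phi(x-\eps)\le\Phi^{**}(x)$ if $\Phi$ is
non-decreasing, and $\Phi(x+\eps)\le\Phi^{**}(x)$ if $\Phi$ is non-increasing.

\paragraph{The lower tail.} For the minus sign, \eqref{eq:up} is Markov's inequality for
$\|Y_n\|^t$ with $t\le0$. For \eqref{eq:low}, let $m$ run through the powers of $2$ and put
\[
\Phi_m(x)=\sup_{t\le0}\big(tx-\tfrac1m\log\EE\|Y_m\|^t\big).
\]
For $t\le0$, the numbers $\frac1m\log\EE\|Y_m\|^t$ increase to $\Lambda(t)$. So the $\Phi_m$
decrease to a convex non-increasing function $\Phi$. Its transform $\Phi^*=\sup_m\Phi_m^*$ equals
$\Lambda$ on $(-\infty,0]$ and $\infty$ elsewhere. Thus $\Phi^{**}=I^-$, and
$\Phi(x+\eps/2)\le I^-(x)$. Now $\log\|Y_{km}\|$ is at most a sum of $k$ independent copies of
$\log\|Y_m\|$. Cram\'er's theorem for this sum, followed by padding, gives
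\[
\liminf_n\tfrac1n\log\PP(\xi_n\le x+\eps)\ge-\Phi_m(x+\eps/2).
\]
Let $m\to\infty$.

\paragraph{The upper tail: upper bound.} Write $g=\sum_i\sigma_i(g)+\nu(g)$ with $\nu(g)\in\cR$,
and expand $Y_n=X_n\cdots X_1$. Since $\cR^d=0$, this expresses $Y_n$ as a sum of at most $Cn^d$
terms
\[
\sigma_{i_1}(h_1)\,\nu(X_{m_1})\,\sigma_{i_2}(h_2)\cdots\nu(X_{m_{k-1}})\,\sigma_{i_k}(h_k),
\qquad k\le d .
\]
Here $m_1>\dots>m_{k-1}$, and the $h_j$ are the possibly empty products of the steps before,
between and after these times. A term vanishes unless \eqref{eq:chain} holds. Condition
\eqref{eq:chain} is preserved when indices are omitted, and when an index is repeated in place.
So for the remaining terms, $\cC=\{i_1,\dots,i_k\}$ is a chain.

The factors of a term are independent. For $t\ge0$ and $\delta>0$, the $t$-th moment of its norm
is therefore at most $C_{t,\delta}\exp\big(n(\max_{i\in\cC}\Lambda_i(t)+\delta)\big)$. If
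$\xi_n\ge x$, some term has norm at least $e^{nx}/(Cn^d)$. Markov's inequality, with $t$ chosen
separately for each chain, and a union bound give \eqref{eq:up} for the plus sign.

\paragraph{The upper tail: lower bound.} The key step is the following lemma. Note that
$\|g_j\|$ may be much larger than $\|\sigma_{i_j}(g_j)\|$ in its statement.

\begin{lemma}\label{lem:chain}
Let $i_1,\dots,i_k$ satisfy \eqref{eq:chain}, repetitions being allowed. There are $l$ and $c>0$
with the following property. If $g_1,\dots,g_k\in\cA$, and $f_1,\dots,f_{k-1}$ are independent
with law $\bar\mu_l$, then with probability at least $c$,
\[
\|g_1f_1g_2\cdots f_{k-1}g_k\|\ge c\prod_{j=1}^k\|\sigma_{i_j}(g_j)\| .
\]
\end{lemma}

\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. Put $\cR^0=\cA$. As $\cR$ is nilpotent, we can choose
$p_0,\dots,p_k\ge0$ with maximal sum subject to
\[
\cR^{p_0}e_{i_1}\cR^{p_1}\cdots e_{i_k}\cR^{p_k}\ne0 .
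\]
For $g\in\cA$ we have $\sigma_i(g)\in e_i\cA$ and $e_ige_i-\sigma_i(g)\in e_i\cR$. By
maximality, for all $a_j\in\cR^{p_j}$,
\begin{equation}\label{eq:deep}
a_0(e_{i_1}g_1e_{i_1})a_1\cdots(e_{i_k}g_ke_{i_k})a_k
=a_0\,\sigma_{i_1}(g_1)\,a_1\cdots\sigma_{i_k}(g_k)\,a_k .
\end{equation}
Let $b_j\in\cA_{i_j}$ be non-zero. By simplicity, $e_{i_j}$ lies in the two-sided ideal generated
by $b_j$. Since the $\cR^{p_j}$ are two-sided ideals, $a_0b_1a_1\cdots b_ka_k\ne0$ for some
$a_j\in\cR^{p_j}$. By homogeneity and compactness, the maximal norm of this product over
$\|a_j\|\le1$ is at least $c_1\prod_j\|b_j\|$, where $c_1>0$ does not depend on the $b_j$. Take
$b_j=\sigma_{i_j}(g_j)$. Then \eqref{eq:deep} shows that the multilinear map
$(f_1,\dots,f_{k-1})\mapsto g_1f_1\cdots f_{k-1}g_k$ on $\cA^{k-1}$ has norm at least
$c_2\prod_j\|\sigma_{i_j}(g_j)\|$.

Choose $l$ so that the support of $\bar\mu_l$ spans $\cA$. A multilinear map
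$L:\cA^{k-1}\to\cA$ of norm one is non-zero at some point of the support of
$\bar\mu_l^{\otimes(k-1)}$. Hence all maps close to $L$ are uniformly bounded below on one set of
positive measure. By compactness of the unit sphere of multilinear maps, there is $c_3>0$ such
that $\PP(\|L(f_1,\dots,f_{k-1})\|\ge c_3\|L\|)\ge c_3$ for every $L$. The lemma follows.
\end{proof}

The semigroup $\sigma_i(\Gamma)\subset\GL(e_i\R^d)$ spans a simple algebra, so it acts completely
reducibly. The law of $\sigma_i(X_1)$ has all exponential moments. By Theorem \ref{thm:red},
$\frac1n\log\|\sigma_i(Y_n)\|$ satisfies an LDP with a proper rate function $I_i$. Varadhan's
lemma \cite[Theorem 4.3.1]{DZ} gives $I_i^*=\Lambda_i$.

Fix $x$ with $I^+(x)<\infty$ and a chain $\cC$ attaining the minimum that defines $I^+(x)$. For
$y\in\R$, let $\Phi(y)$ be the infimum of $\sum_j\alpha_jI_{i_j}(y_j)$ over all finite families
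with
\[
i_j\in\cC,\qquad\alpha_j>0,\qquad\sum_j\alpha_j=1,\qquad\sum_j\alpha_jy_j\ge y .
\]
The function $\Phi$ is convex and non-decreasing. Its transform $\Phi^*$ equals
$\max_{i\in\cC}\Lambda_i$ on $[0,\infty)$ and $\infty$ elsewhere. Thus $\Phi^{**}(x)=I^+(x)$. For
$\delta>0$ we can therefore find a family, say with $k$ members, such that
\[
\sum_j\alpha_jy_j\ge x-\delta,\qquad\sum_j\alpha_jI_{i_j}(y_j)\le I^+(x)+\delta .
\]
Order it according to the enumeration of $\cC$, so that \eqref{eq:chain} holds.

Take $l$ and the $f_j$ from Lemma \ref{lem:chain}. Independently of them, take independent $g_j$
of law $\mu^{*n_j}$, where $n_j=\lfloor\alpha_jn\rfloor-l$. With probability at least
$\exp(-n(I^+(x)+\delta)-o(n))$, we have $\log\|\sigma_{i_j}(g_j)\|>n_j(y_j-\delta)$ for all $j$.
On this event, the lemma gives
\[
\log\|g_1f_1\cdots f_{k-1}g_k\|\ge n(x-2\delta)-O(1)
\]
with conditional probability at least $c$. The law of this product is a mixture of measures
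$\mu^{*n'}$ with $n-O(1)\le n'\le n$. Choose the best $n'$ and pad up to time $n$. Letting
$\delta\to0$ gives \eqref{eq:low} for the plus sign.

\paragraph{From tails to the LDP.} The functions $I^\pm$ are non-negative and lower
semicontinuous. By \eqref{eq:up} and the law of large numbers, $I^-$ vanishes on
$[\lambda_1,\infty)$ and $I^+$ vanishes on $(-\infty,\lambda_1]$. So the function in the theorem
is $I=I^-+I^+$. Taking $t=\pm1$ gives $I(x)\ge|x|-C$, so $I$ is proper. The upper bound for a
closed set follows from \eqref{eq:up}, applied at the points of the set nearest to $\lambda_1$
on either side.

For the lower bound, fix $x$ with $I(x)<\infty$ and $\eps>0$. Consider the variables
\[
\xi_{n,j}=\tfrac1n\log\|X_{j+n}\cdots X_{j+1}\|,\qquad 0\le j\le n .
\]
Each has the law of $\xi_n$, and the first and last are independent. Suppose that
$\|\kappa(X_i)\|\le\eps n$ for all $i\le2n$. Then $|\xi_{n,j+1}-\xi_{n,j}|\le2\eps$ for all
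$j<n$. If moreover $\xi_{n,0}\le x+\eps$ and $\xi_{n,n}\ge x-\eps$, some $\xi_{n,j}$ must lie in
$[x-\eps,x+\eps]$. Consequently
\[
(n+1)\,\PP(|\xi_n-x|\le\eps)\ge\PP(\xi_n\le x+\eps)\,\PP(\xi_n\ge x-\eps)
-2n\,\PP(\|\kappa(X_1)\|>\eps n).
\]
The last term decays faster than any exponential. By \eqref{eq:low}, we obtain
$\liminf_n\frac1n\log\PP(|\xi_n-x|\le\eps)\ge-I(x)$. This proves the LDP, and Lemma
\ref{lem:zero} shows that $\lambda_1$ is the only zero of $I$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Write $a=\diag(e,e^{-1})$ and $u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.

\paragraph{Point 1.} On $\SL(2,\R)^2$ we identify $\kappa(g_1,g_2)$ with
$(\log\|g_1\|,\log\|g_2\|)$. For $\theta\in[1,2]$, let $\mu$ be uniform on
\[
A=(a,a),\qquad A^{-1},\qquad B=(u(1),u(1)),\qquad B'=(1,u(-\theta)).
\]
Given a word of length $n$ in these letters, put $\eta_i=\pm1$ if its $i$-th letter is
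$A^{\pm1}$, and $\eta_i=0$ otherwise. Let $h=\sum_i\eta_i$ and
$E_j=\sum_{i<j}\eta_i-\sum_{i>j}\eta_i$. Both components of the product are upper triangular with
diagonal $(e^h,e^{-h})$. Their upper right entries are $P$ and $P-\theta Q$, where $P$ and $Q$
are the sums of $e^{E_j}$ over the positions $j$ of the letters $B$ and $B'$ respectively.

Fix $\eps=1/100$. Let $\Theta_n$ be the closed set of $\theta$ for which some word of length $n$
has $\log\|g_1\|\ge(1-\eps)n$ and $\log\|g_2\|\le\eps n$. Such a word satisfies
\[
|h|\le\eps n,\qquad|P-\theta Q|\le e^{\eps n},\qquad P\ge e^{(1-\eps)n}-e^{\eps n}.
\]
For large $n$ it follows that $Q\ge e^{(1-2\eps)n}$, and that $E_j\ge(1-2\eps)n$ for some $j$. So
the word differs from $A^jA^{-(n-j)}$ in at most $2\eps n$ positions. There are at most
$n\sum_{k\le2\eps n}\binom nk4^k\le e^{n/2}$ such words. Each of them confines $\theta$ to an
interval of length at most $2e^{-(1-3\eps)n}$. The Lebesgue measure of $\Theta_n$ therefore tends
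to $0$, and $\bigcup_{n\ge k}([1,2]\setminus\Theta_n)$ is open and dense for each $k$.

Next, let $O_k$ be the open set of $\theta$ for which some word of some length $n\ge k$ has
$\|\frac1n\kappa-(1,0)\|<1/k$. If $\theta=p/q$ is rational, then
$A^mB^pB'^qA^{-m}=(u(pe^{2m}),1)$ for all $m$, so $\theta\in O_k$. Thus $O_k$ is dense. By Baire's
theorem, some $\theta$ belongs to all these open dense sets.

For this $\theta$, the distance from $(1,0)$ to $\frac1n\kappa(S^n)$ tends to $0$ along one
subsequence and is at least $\eps$ along another. So there is no Hausdorff limit. Every word has
probability $4^{-n}$, so \eqref{eq:noLDP} holds for the balls of radii $\eps/2$ and $\eps$ around
$(1,0)$. To pass to $\GL(4,\R)$, replace each atom $(g_1,g_2)$ by $\diag(e^2g_1,g_2)$. The
normalized Cartan projection $(y_1,y_2)\in[0,1]^2$ becomes $(2+y_1,2-y_1,y_2,-y_2)$, and both
conclusions persist.

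\paragraph{Point 2.} Let $X_i=u(e^{\zeta_i})$, where $\zeta_i=j!$ with probability proportional
to $e^{-2t\cdot j!}$, for $j\ge1$. The moment condition holds, and
$\log\|Y_n\|=\max_{i\le n}\zeta_i+O(\log n)$. For large $j$, we have
$\PP(|\xi_n-1|\le\frac14)\ge ce^{-2tn}$ when $n=j!$, and $\PP(|\xi_n-1|<\frac13)=0$ when
$n=2\cdot j!$. So \eqref{eq:noLDP} holds. \qed

\section{The Jordan projection}

\subsection{Introduction}

The Jordan projection of $g\in G$ is $\lambda(g)=\lim_n\frac1n\kappa(g^n)$. On $\SL(d,\R)$ it
lists the logarithms of the moduli of the eigenvalues, and its first coordinate is the logarithm
of the spectral radius $r(g)$. For Zariski dense walks, $\lambda(Y_n)$ and $\kappa(Y_n)$ obey the
same law of large numbers and the same central limit theorem \cite{BQ,Aoun}. For bounded $S$, the
sets $\frac1n\lambda(S^n)$ and $\frac1n\kappa(S^n)$ have the same limit, the joint spectrum
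\cite{Sert1,BS}. Sert conjectured in \cite{Sert1} that $\frac1n\lambda(Y_n)$ also satisfies an
LDP. In \cite[Conjecture 6.2]{Sert2} and \cite{BS}, the expected rate function is that of Theorem
\ref{thm:sert}.

Boulanger--Mathieu--Sert--Sisto \cite{BMSS} proved this for finitely supported measures on simple
groups of rank one. In higher dimension, Xiao--Grama--Liu \cite{XGL} obtained large deviation
estimates for matrix coefficients and the spectral radius in the range accessible to transfer
operators.

\subsection{Statement of the main result}

The conjecture is false in both forms, already for finitely supported measures. On a product of
copies of $\SL(2,\R)$, we take norms and spectral radii in the tensor product of the standard
representations.

\begin{theorem}\label{thm:jordan}
Let $G=\SL(2,\R)^2$, or $G=\SL(d,\R)$ with $d\ge4$. There is a finitely supported probability
measure $\mu$ on $G$, with $\Gamma$ Zariski dense, that has the following properties.\\[3pt]
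1. Neither $\frac1n\lambda(Y_n)$ nor $\frac1n\log r(Y_n)$ satisfies an LDP, with any rate
function.\\[3pt]
2. Let $I$ be the rate function of $\frac1n\kappa(Y_n)$. There is a compact set
$R\subset\mathfrak a^+$ with
\[
\liminf_{n\to\infty,\ n\text{ even}}\tfrac1n\log\PP\big(\tfrac1n\lambda(Y_n)\in R\big)>-\inf_RI .
\]
Moreover, on $\SL(2,\R)^3$ there is a finitely supported measure with $\Gamma$ Zariski dense and
$\mu(\{1\})>0$ for which point 1 holds.
\end{theorem}

\begin{remark}
1. On $\SL(2,\R)^2$ the measure has five atoms.\\[3pt]
2. Point 1 is proved by comparing even and odd times. Point 2 and the last assertion show that
neither passing to even times nor assuming aperiodicity rescues the conjecture.\\[3pt]
3. By \cite{BMSS}, the theorem does not extend to $d=2$. We do not know what happens for $d=3$.
\end{remark}

\subsection{The idea of the proof}

Consider a word in a bounded set of isometries of a tree. Some cyclic permutation of it displaces
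the base point by about its translation length, and cyclic permutations preserve the law of the
walk. This is why the two projections behave alike in rank one (compare \cite{BMSS}). In a
product of two trees, the two factors may call for different cyclic permutations.

We exploit this in a product of two free groups, where the use of simultaneous cancellations to
encode information goes back to Mihailova \cite{Mih}. In our example, a word that nearly cancels
in both factors must copy almost every letter to a later position. On a line, this leaves only
subexponentially many words. On a circle, a letter can be copied back onto itself, and
exponentially many words survive. The Cartan projection sees the line, and the Jordan projection
sees the circle.

\subsection{Proof of Theorem \ref{thm:jordan}}

\paragraph{Words.} Let $F$ be the free group on $a_1,a_2,b$, with word length $|\cdot|$. Consider
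the alphabet $\Sigma_0=\{u_1,u_2,v_1,v_2,s\}$. We say that $u_j$ has \emph{type} $u$ and
\emph{index} $j$, and similarly for $v_j$. Define morphisms $\pi_1,\pi_2$ from words to $F$ by
\[
\pi_1(u_j)=\pi_2(v_j)=a_j,\qquad\pi_1(v_j)=\pi_2(u_j)=b^{-1}a_j^{-1}b,\qquad
\pi_1(s)=\pi_2(s)=b .
\]
Then $\pi_1(u_jsv_j)=b=\pi_2(v_jsu_j)$. A \emph{palindrome} is a word of one of the two kinds
\[
u_{j_1}\cdots u_{j_m}\,s\,v_{j_m}\cdots v_{j_1},\qquad
v_{j_1}\cdots v_{j_m}\,s\,u_{j_m}\cdots u_{j_1}\qquad(m\ge1).
\]
The first kind is sent to $b$ by $\pi_1$, and the second kind is sent to $b$ by $\pi_2$.

Let $\Sigma\supset\Sigma_0$ be an alphabet with $M$ letters, and let $w$ be a word over $\Sigma$.
A position of $w$ is \emph{linked} if a palindrome contained in $w$ starts there. Let $\Delta(w)$
be the number of unlinked positions. Let $\Delta^\circ(w)$ be the number of unlinked positions
per period in the periodic word $\cdots www\cdots$. Clearly $\Delta(w^k)\ge k\Delta^\circ(w)$. We
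call $w$ \emph{balanced} if a cyclic permutation of $w$ consists of $m$ letters of type $u$, then
$s$, then $m$ letters of type $v$, then $s$, for some $m$. Balanced words have even length.

\begin{lemma}\label{lem:length}
Every word $w$ over $\Sigma_0$ satisfies $|\pi_1(w)|+|\pi_2(w)|\ge\Delta(w)$.
\end{lemma}

\begin{proof}
At each letter $s$, take the longest palindrome of the first kind centred there, or $s$ alone if
there is none. These subwords are disjoint. Replace each of them by $s$. The new word $w'$ has
$\pi_1(w')=\pi_1(w)$, and it retains every unlinked letter of type $u$. By maximality, $w'$
contains no subword $u_jsv_j$.

Consider two letters of $w'$ other than $s$ that are separated by $s^k$, with $k\ge0$. According
to their types, they produce in $\pi_1(w')$ one of the segments
\[
a_ib^ka_j,\qquad a_i^{-1}b^ka_j^{-1},\qquad a_i^{-1}b^{k+1}a_j,\qquad a_ib^{k-1}a_j^{-1}.
\]
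In the last case $(k,i)\ne(1,j)$, so no letter $a_j^{\pm1}$ cancels. Also, the exponent sum of
$b$ in $\pi_1(w)$ is the number of letters $s$. Hence $|\pi_1(w)|$ is at least the number of
letters $s$ plus the number of unlinked letters of type $u$. By symmetry, $|\pi_2(w)|$ is at
least the number of unlinked letters of type $v$.
\end{proof}

\begin{lemma}\label{lem:count}
There is $\eps\in(0,1/20)$ such that for all $1\le k\le n$:\\[3pt]
1. at most $e^{n/10}$ words of length $k$ have $\Delta\le2\eps n$;\\[3pt]
2. at most $2^{k/4}e^{n/10}$ unbalanced words of length $k$ have $\Delta^\circ\le2\eps n$.
\end{lemma}

\begin{proof}
Record the set $D$ of unlinked positions and the letters at these positions. The set $D$ contains
the position of every $s$. For each $s$, record also whether the preceding letter has type $u$.
The number of possible records is at most $\sum_{j\le2\eps n}\binom nj(2M)^j$, which is at most
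$e^{n/10}$ for small $\eps$.

Let $i\notin D$. The palindrome starting at $i$ is centred at the first $s$ to the right of $i$,
say at position $i+m$. It ends at $\phi(i)=i+2m$. The record thus determines $\phi(i)$ and the
type of the letter at $i$. The letters at $i$ and $\phi(i)$ have opposite types and the same
index. In a finite word, iterating $\phi$ always leads into $D$. So the record determines the
word, which proves 1.

For 2, take positions modulo $k$. Iterating $\phi$ now leads either into $D$ or into a cycle. The
word is determined by the record together with one index for each cycle. Cycles are disjoint, and
they have even length because types alternate. It suffices to show that a cycle of length two
forces the word to be balanced, since otherwise there are at most $k/4$ cycles.

A palindrome of length $2m+1$ in a word of period $k$ satisfies $2m<k$. Indeed, if $k\le m$ it
would contain a second $s$. If $m<k\le2m$, its first letter would have a different type from the
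letter $k$ places later. Now suppose that $\phi^2(i)\equiv i \pmod k$, where the letter at $i$ has
type $u$. Let the two palindromes involved have lengths $2m+1$ and $2m'+1$. Then $2m+2m'$ is a
multiple of $k$ strictly between $0$ and $2k$, so it equals $k$. The types in the period starting
at $i$ read $u^m\,s\,v^{m+m'-1}\,s\,u^{m'-1}$, and the word is balanced.
\end{proof}

\paragraph{Matrices.} We need a Schottky group with a lower bound on one matrix coefficient. The
construction is the standard ping-pong argument.

\begin{lemma}\label{lem:schottky}
There are a homomorphism $\tau:F\to\SL(2,\R)$, a unit vector $\omega\in\R^2$ and $c_0\in(0,1]$
such that for all $\gamma\in F$,
\[
\|\tau(\gamma)\|\ge2^{|\gamma|},\qquad
|\langle\tau(\gamma)\omega,\omega\rangle|\ge c_0\|\tau(\gamma)\| .
\]
\end{lemma}

\begin{proof}
Assign the six lines of angles $k\pi/6$ to the six elements
$x\in\{a_1^{\pm1},a_2^{\pm1},b^{\pm1}\}$, in such a way that $L_{x^{-1}}=L_x^\perp$. Let $\tau(x)$
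act by $T$ on $L_x$ and by $1/T$ on $L_{x^{-1}}$. Let $\omega$ have angle $\pi/12$. Denote by $E$
and $E_x$ the sets of non-zero vectors within angle $\pi/48$ of $\R\omega$ and of $L_x$.

A vector in $E$, or in $E_{x'}$ with $x'\ne x^{-1}$, makes an angle at least $\pi/16$ with
$L_{x^{-1}}$. For large $T$, the map $\tau(x)$ sends it into $E_x$ and at least doubles its norm.
Induction on $|\gamma|$ gives the first inequality. The sets $E$ and $E_x$ also make angles at
least $\pi/16$ with $\omega^\perp$. Hence
\[
|\langle\tau(\gamma)y,\omega\rangle|\ge\sin(\pi/16)\,\|\tau(\gamma)y\|\qquad(y\in E).
\]
As $E$ has non-empty interior, the linear form $y\mapsto\langle\tau(\gamma)y,\omega\rangle$ has
norm at least $c\|\tau(\gamma)\|$, with $c>0$ independent of $\gamma$. The form does not vanish on
$E$. So its absolute value at $\omega$ is at least $\sin(\pi/48)$ times its norm.
\end{proof}

In particular $\tau$ is injective. Its image is Zariski dense, because proper algebraic subgroups
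of $\SL(2,\R)$ are virtually solvable.

For $G=\SL(2,\R)^2$, take $\Sigma=\Sigma_0$ and $g(w)=(\tau\pi_1(w),\tau\pi_2(w))$. For
$G=\SL(d,\R)$, write $\R^d=(\R^2\otimes\R^2)\oplus\R^{d-4}$, and for words over $\Sigma_0$ put
\[
g(w)=\big(\tau\pi_1(w)\otimes\tau\pi_2(w)\big)\oplus\mathrm{id}.
\]
Let $\Omega=\omega\otimes\omega$ and $c=c_0^2$. In both cases, Lemmas \ref{lem:length} and
\ref{lem:schottky} show that words over $\Sigma_0$ satisfy
\begin{equation}\label{eq:sigma0}
\|g(w)\|\ge2^{\Delta(w)},\qquad|\langle g(w)\Omega,\Omega\rangle|\ge c\|g(w)\| .
\end{equation}
For $\SL(d,\R)$ we add further letters. Let $\Pi$ be the orthogonal projection onto $\R\Omega$,
and let
\[
O=\{z\in\SL(d,\R)\mid\|z/t-\Pi\|<c^2/16\text{ for some }t>8/c\}.
\]
This open set contains $t\Pi+t^{-1/(d-1)}(1-\Pi)$ for large $t$, which has infinite order. Choose
a finite set $Z\subset O$ such that the Zariski closure $H_Z$ of the group generated by $Z$ has
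maximal dimension. This dimension is positive. Put $\Sigma=\Sigma_0\sqcup Z$ and $g(z)=z$ for
$z\in Z$, and extend $g$ multiplicatively to words. In both cases, let $\mu$ be the image under
$g$ of the uniform measure on $\Sigma$.

\begin{lemma}\label{lem:matrix}
The semigroup $\Gamma$ is Zariski dense in $G$. Every word $w$ over $\Sigma$ satisfies
\[
\|g(w)\|\ge\tfrac c2\,2^{\Delta(w)},\qquad r(g(w))\ge2^{\Delta^\circ(w)} .
\]
\end{lemma}

\begin{proof}
Let $G=\SL(2,\R)^2$. Each $\pi_i(\Sigma_0)$ generates $F$, so both projections of $H$ are Zariski
dense. Hence $H\cap(\{1\}\times\SL(2,\R))$ is normal in the second factor. It contains
\[
g(u_1sv_1)\,g(s)^{-1}=\big(1,\ \tau(b^{-1}a_1^{-1}b^2a_1b^{-1})\big),
\]
which has infinite order. So it is the whole second factor, and $H=G$.

Let $G=\SL(d,\R)$. By maximality, adjoining any $z\in O$ to $Z$ does not change the identity
component $H_Z^0$. So the Zariski dense set $O$ normalizes $H_Z^0$. Being normal and of positive
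dimension, $H_Z^0$ equals $G$.

The second inequality follows from the first, applied to $w^k$ with $k\to\infty$. By
\eqref{eq:sigma0}, only words involving $Z$ remain to be treated. Let $\gamma$ be the image of a
possibly empty word over $\Sigma_0$, and let $y=\Omega+y'$ with $y'\perp\Omega$ and
$\|y'\|\le c/2$. By \eqref{eq:sigma0},
\begin{equation}\label{eq:cone}
|\langle\gamma y,\Omega\rangle|\ge\tfrac c2\|\gamma\| .
\end{equation}
For $z\in O$ we have $z\gamma y=t(\langle\gamma y,\Omega\rangle\Omega+y'')$, with $t>8/c$ and
$\|y''\|\le c^2\|\gamma\|/8$. The component of $z\gamma y$ along $\Omega$ thus has size at least
$tc\|\gamma\|/4\ge2\|\gamma\|$. The orthogonal component is at most $c/2$ times as large. So
$z\gamma y$ is a vector of the same form as $y$, multiplied by a scalar of modulus at least
$2\|\gamma\|$.

Now write $w=w_0z_1w_1\cdots z_kw_k$, with $z_j\in Z$ and the $w_j$ over $\Sigma_0$. Start from
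$y=\Omega$, apply the previous step $k$ times, and finish with \eqref{eq:cone}. This gives
$\|g(w)\|\ge\frac c2\,2^k\prod_j\|g(w_j)\|$. Since $\Delta(w)=k+\sum_j\Delta(w_j)$, the claim
follows from \eqref{eq:sigma0}.
\end{proof}

\paragraph{Points 1 and 2.} The product $Y_n$ has the law of $g(w)$ for a uniformly chosen word
$w$ of length $n$. For $n=2m+2$, consider the $2^m$ words
\begin{equation}\label{eq:good}
w=u_{j_1}\cdots u_{j_m}\,s\,v_{j_m}\cdots v_{j_1}\,s .
\end{equation}
We have $\pi_1(w)=b^2$. Moving the letters of type $u$ to the end shows that $\pi_2(w)$ is
conjugate to $b^2$. Hence $r(g(w))=T^4$, and
\begin{equation}\label{eq:even}
\PP\big(r(Y_n)\le T^4\big)\ge2^{n/2-1}M^{-n}\qquad(n\text{ even}).
\end{equation}
On the other hand, words of odd length are unbalanced. Since $1/\log2<2$, Lemmas \ref{lem:count}
and \ref{lem:matrix} give, for large $n$,
\begin{align}
\PP\big(r(Y_n)\le e^{\eps n}\big)&\le2^{n/4}e^{n/10}M^{-n}\qquad(n\text{ odd}),\label{eq:odd}\\
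\PP\big(\|Y_n\|\le e^{\eps n}\big)&\le e^{n/10}M^{-n}.\label{eq:cartan}
\end{align}
Let $\chi$ be the linear form on $\mathfrak a$ with $\log\|g\|=\chi(\kappa(g))$ and
$\log r(g)=\chi(\lambda(g))$. The set $R=\{x\in\mathfrak a^+\mid\chi(x)\le\eps/2\}$ is compact, and
it is contained in the open set $U=\{\chi<\eps\}$. As $\frac1{10}<\frac14\log2$, the estimates
\eqref{eq:even} and \eqref{eq:odd} give \eqref{eq:noLDP} for $\frac1n\lambda(Y_n)$. They also give
it for $\frac1n\log r(Y_n)$, with the sets $[0,\eps/2]$ and $(-\infty,\eps)$. This proves point 1.

By \eqref{eq:cartan} and the lower bound in the LDP for $\frac1n\kappa(Y_n)$,
\[
-\inf_RI\le-\inf_UI\le\tfrac1{10}-\log M<\tfrac12\log2-\log M .
\]
Together with \eqref{eq:even}, this proves point 2.

\paragraph{The example on $\SL(2,\R)^3$.} Keep $\Sigma=\Sigma_0$ and the first two coordinates of
$g$. In the third coordinate, send each $u_j$ to $a=\diag(e,e^{-1})$, each $v_j$ to the rotation
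by an angle $\theta$, and $s$ to $1$. Give the identity mass $p=1/100$, and give each letter mass
$q=(1-p)/5$. For a balanced word of length $2m+2$, the third coordinate has trace
$(e^m+e^{-m})\cos m\theta$. We choose $\theta$ with $\theta/\pi$ irrational such that
\begin{itemize}
\item[(a)] $|\cos m\theta|<e^{-m}$ for infinitely many $m$;
\item[(b)] for infinitely many $n$, we have $|\cos m\theta|>e^{-m/2}$ for all $m\in[n/5,n]$.
\end{itemize}
This is possible by Baire's theorem, since both conditions define dense $G_\delta$ subsets of
$[0,\pi]$. For (a), the zeros of the functions $\cos m\theta$ with $m\ge k$ are dense for each
$k$. For (b), the inequalities for a given $n$ fail on a set whose measure tends to $0$.

The group $H\cap(\SL(2,\R)^2\times\{1\})$ is normal in $\SL(2,\R)^2$, by Lemma \ref{lem:matrix},
and it contains $(\tau(b),\tau(b),1)$. So it is all of $\SL(2,\R)^2\times\{1\}$. The matrix $a$
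and an irrational rotation generate a Zariski dense subgroup of the third factor. Hence $H=G$.

Let $m$ be as in (a) and $n=2m+2$. For the words \eqref{eq:good}, the third coordinate has trace
of modulus at most $2$, and so it has spectral radius $1$. Therefore
\[
\PP\big(r(Y_n)\le T^4\big)\ge\tfrac12(\sqrt2\,q)^n\ge\tfrac12(0.28)^n .
\]
Now let $n$ be large and as in (b). A balanced word of length $k\in[n/2,n]$ has
$r\ge\frac12e^{n/10}>e^{\eps n}$. The probability that fewer than $n/2$ steps differ from the
identity is at most $2^np^{n/2}=5^{-n}$. The non-identity steps spell a given word of length $k$
with probability $\binom nkp^{n-k}q^k$. Lemmas \ref{lem:count} and \ref{lem:matrix} thus give
\[
\PP\big(r(Y_n)\le e^{\eps n}\big)\le5^{-n}+e^{n/10}\big(p+2^{1/4}q\big)^n
\le2\big(e^{1/10}/4\big)^n .
\]
Since $e^{1/10}/4<0.277$, we obtain \eqref{eq:noLDP} as before. \qed

\end{document}
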